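\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\def\ord{{\rm ord}}
\def\FF{{\mathbf F}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\lla{\mathopen{\{\!\{}}
\def\rra{\mathclose{\}\!\}}}

\begin{document}

\title[A short proof of the analytic van der Corput Lemma]{A short proof of the analytic van der Corput Lemma over non-archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Cluckers' van der Corput Lemma for convergent power series over a non-archimedean local field, with explicit constants in both of its forms. The domain is cut into balls of a single radius, and all but boundedly many of them contribute exactly zero. The proof uses Taylor expansion, the vanishing of the integral of a nontrivial character, and the fact that a nonzero polynomial over the residue field has no more roots than its degree. We also derive the applications to singular Fourier transforms and to restriction.
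\end{abstract}

\keywords{van der Corput Lemma, $p$-adic oscillatory integrals, singular Fourier transforms, restriction theorems}

\maketitle

\section{Introduction}

Many estimates of real harmonic analysis have counterparts over the other local fields, although the proofs do not always carry over. A basic example is van der Corput's Lemma, see \cite[Chapter VIII]{Stein}: if a real function $f$ satisfies $|f^{(k)}|\geq 1$ on an interval, and $f'$ is monotonic in case $k=1$, then the integral of $\exp(2\pi i yf)$ over that interval is at most $c_k|y|^{-1/k}$ in absolute value. R.~Cluckers \cite[Proposition 3.3]{Cluckers} found the analogue over a non-archimedean local field $K$. If $f$ is a power series converging on the valuation ring $\cO_K$, and $|f^{(k)}|\geq 1$ on $\cO_K$, then
$$
\Big|\int_{\cO_K}\psi(yf(x))\,|dx|\Big|\leq c_k|y|^{-1/k}\quad\mbox{for all } y\in K^\times .
$$
Here $c_k$ depends only on $k$, the size of the residue field, and the Gauss norm of $f-f(0)$. In characteristic zero, the Gauss norm can be replaced by the ramification degree together with the so-called SP-number of $f^{(k-1)}$. We reprove both assertions in Proposition \ref{vdc}, with no restriction on the residue characteristic.

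The proof in \cite{Cluckers} is modelled on the real one. It goes by induction on $k$. At each step one locates a minimum of $|f^{(k-1)}|$, removes a ball around it, covers the rest by balls of growing radii, sums the inductive bounds, and optimizes the removed ball. Gauss norms and SP-numbers have to be followed through all the rescalings.

Our proof avoids these steps because, over $K$, a ball on which the phase is not stationary contributes exactly zero. We cut $\cO_K$ into balls of one radius, comparable to $|y|^{-1/k}$, and look at the Weierstrass degree of $f'$ on each of them. Where this degree is zero, the integral vanishes. The sum of the degrees cannot increase under subdivision, so it is bounded independently of $y$, and the trivial estimate suffices on the remaining balls. There is no induction on $k$, and we need no sublevel set estimate, Hensel's Lemma, Weierstrass preparation, or extension of $K$. The whole argument consists of Lemmas \ref{count} and \ref{radius} and the proof of Proposition \ref{vdc}. The later sections only concern applications.

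\subsection*{}
The ingredients come from the theory of polynomial exponential sums. Lemma \ref{count} is a form of the multiplicity count in L.-K.~Hua's method \cite{Hua}, as developed by T.~Cochrane and Z.~Zheng \cite{CZ}, where it drives a recursion on the modulus. That such sums are governed by neighbourhoods of the roots of $f'$ underlies the bounds of J.~Loxton and R.~Vaughan \cite{LV} and of J.~Wright \cite{W1,W2}. Closest to our argument is the van der Corput Lemma of K.~Rogers \cite{Rogers} for polynomials over $\QQ_p$. He also works with the Weierstrass degree of $f'$, and proves a vanishing lemma when it is zero, of which the second step of our proof is a variant. He then concludes by a double induction on this degree and on the size of the coefficients. Our contribution is to use the count and the vanishing once each, at a single scale, in place of these inductions, and to obtain in this way the full analytic statement. We do not know of a proof of that statement in the literature other than the one in \cite{Cluckers}.

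\section{Preliminaries}

Let $K$ be a non-archimedean local field, with valuation ring $\cO_K$, maximal ideal $\cM_K=\pi\cO_K$, and residue field $\FF_q$ of characteristic $p$. We normalize by $|\pi|=q^{-1}$ and $\ord(\pi)=1$, and give $K^n$ the maximum norm. The Haar measure $|dx|$ gives $\cO_K$ measure $1$, so that a ball $b+c\cO_K$, $c\neq0$, has measure equal to its radius $|c|$. We fix an additive character $\psi$ of $K$ with $\psi(\cM_K)=\{1\}$ and $\psi(\cO_K)\neq\{1\}$.

\subsection{Convergent power series}

Let $K\lla x\rra$ be the ring of power series over $K$ whose coefficients tend to zero. The Gauss norm $\|f\|$ is the largest norm of a coefficient of $f$. Until Section \ref{sec:sev} there is only one variable. For $f=\sum a_ix^i$ in $K\lla x\rra$ and $x,h\in\cO_K$ we have
$$
f(x+h)=\sum_{j\geq 0}f_j(x)h^j,\qquad f_j(x):=\sum_{i\geq j}\binom{i}{j}a_ix^{i-j}.
$$
Note that $f^{(j)}=j!f_j$, and that $|f_j(x)|\leq\|f-f(0)\|$ for $j\geq1$.

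\begin{definition}\label{def:deg}
The (Weierstrass) degree of a nonzero $g\in K\lla x\rra$ is the largest index of a coefficient of norm $\|g\|$. For a ball $B=b+c\cO_K$ in $\cO_K$, let $\deg_Bg$ be the degree of the series $g(b+ct)$.
\end{definition}

If $g$ is scaled so that $\|g\|=1$, its degree is that of its reduction $\bar g\in\FF_q[x]$. An invertible affine substitution over $\FF_q$ preserves the degree of a polynomial, so $\deg_Bg$ depends only on $B$ and $g$, and any point of $B$ can serve as $b$. If $\deg_Bg=0$, the constant term of $g(b+ct)$ is strictly larger than all other coefficients, so $|g|$ is constant and nonzero on $B$.

\begin{lem}\label{count}
Let $g\in K\lla x\rra$ be nonzero. If a ball $B\subset\cO_K$ is partitioned into balls $B'$ of equal radius, then $\sum_{B'}\deg_{B'}g\leq\deg_Bg$.
\end{lem}

\begin{proof}
By iterating and rescaling, it is enough to treat the case where $B=\cO_K$, $\|g\|=1$, and the $B'$ are the residue classes $a+\cM_K$. Let $m\geq0$ be the order of vanishing of $\bar g$ at $\bar a$. Then $|g_m(a)|=1$ and $|g_j(a)|\leq1$ for all $j$. Hence in $g(a+\pi t)=\sum_j g_j(a)\pi^jt^j$ each coefficient after the $m$-th is strictly smaller than the $m$-th, and so $\deg_{a+\cM_K}g\leq m$. The orders of vanishing of $\bar g$ add up to at most the degree of $\bar g$.
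\end{proof}

The next definition, from \cite{Cluckers}, is needed only to state the second form of the constant.

\begin{definition}
A series $\sum a_ix^i$ in $K\lla x\rra$ is SP if $|a_i|<|a_1|$ for all $i\geq2$. The SP-number of $g\in K\lla x\rra$ is the least $r\geq0$ such that $c^{-1}g(b+ct)$ is SP for all $b\in\cO_K$ and all nonzero $c\in\cM_K^r$, and is $+\infty$ if there is no such $r$.
\end{definition}

The Gauss norm and the SP-number will both enter through the following condition on a radius $R\in\{1,q^{-1},q^{-2},\ldots\}$:
\begin{equation}\label{eq:R}
|f_j(x)|\,R^{j-k}<|f^{(k)}(x)|\quad\mbox{for all } j>k \mbox{ and all } x\in\cO_K .
\end{equation}

\begin{lem}\label{radius}
Let $k\geq1$ and $f\in K\lla x\rra$, with $|f^{(k)}|\geq1$ on $\cO_K$. Put $N=\|f-f(0)\|$.
\begin{enumerate}
\item[(i)] One has $|k!|N\geq1$, and \eqref{eq:R} holds with $R=(qN)^{-1}$.
\item[(ii)] If $K$ has characteristic zero and $r$ is the SP-number of $f^{(k-1)}$, then $r$ is finite and \eqref{eq:R} holds with $R=q^{-r}|p|^k$.
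\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $1\leq|k!f_k(0)|\leq|k!|N$ and $|f_j(x)|\leq N$. For (ii), the coefficient of $t^{j-k+1}$ in $c^{-1}f^{(k-1)}(x+ct)$ is
$$
\frac{j!}{(j-k+1)!}\,f_j(x)\,c^{j-k},
$$
which equals $f^{(k)}(x)$ for $j=k$. The series is therefore SP once $|c|N<1$, so $r$ is finite. Taking $c=\pi^r$ gives $|j!f_j(x)|q^{-r(j-k)}<|f^{(k)}(x)|$ for $j>k$. It remains to note that $|j!|\geq|p|^{j-1}\geq|p|^{k(j-k)}$, by Legendre's formula and since $k(j-k)-(j-1)=(k-1)(j-k-1)\geq0$.
\end{proof}

\section{Oscillatory integrals}

\subsection{The one variable theory}

For $f\in K\lla x\rra$ and $y\in K$, put
$$
I(y)=\int_{\cO_K}\psi(yf(x))\,|dx| .
$$

\begin{prop}[Analytic van der Corput Lemma]\label{vdc}
Let $k\geq1$ and suppose that $|f^{(k)}(x)|\geq1$ for all $x\in\cO_K$. Then
$$
|I(y)|\leq c_k|y|^{-1/k}\quad\mbox{for all } y\in K^\times,
$$
with $c_k=kq^2\|f-f(0)\|^{1+1/k}$. If $K$ has characteristic zero, one may also take $c_k=kq^{1+r+(k+1)\ord(p)}$, where $r$ is the SP-number of $f^{(k-1)}$.
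\end{prop}

\begin{proof}
The hypothesis forces $k!\neq0$ in $K$. Let $R$ satisfy \eqref{eq:R}, and let $\rho$ be the least element of $q^\ZZ$ with $|k!\,y|\rho^k\geq1$. We show that
\begin{equation}\label{eq:main}
|I(y)|\leq k\rho/R .
\end{equation}
Since $\rho<q|k!\,y|^{-1/k}$, this gives $c_k=kqR^{-1}|k!|^{-1/k}$. The two stated values then follow from Lemma \ref{radius}, using $|k!|^{-1}\leq\|f-f(0)\|$ for the first and $|k!|\geq|p|^k$ for the second. As $|I(y)|\leq1$, we may assume that $\rho\leq R$. We will use the expansion
$$
f'(x+ct)=\sum_{j\geq1}jf_j(x)c^{j-1}t^{j-1}.
$$

\emph{At most $(k-1)/R$ balls $B\subset\cO_K$ of radius $\rho$ have $\deg_Bf'>0$.} Indeed, for $j>k$, condition \eqref{eq:R} gives
$$
|jf_j(x)|R^{j-1}<|f^{(k)}(x)|R^{k-1}\leq|kf_k(x)|R^{k-1}.
$$
So $f'$ has degree at most $k-1$ on each of the $1/R$ balls of radius $R$ in $\cO_K$, and Lemma \ref{count} applies.

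\smallskip
\emph{If $B$ has radius $\rho$ and $\deg_Bf'=0$, then $\int_B\psi(yf(x))|dx|=0$.} On such a ball $|f'|$ has a constant value $\lambda>0$, and
$$
|jf_j(x)|\rho^{j-1}<\lambda\quad\mbox{for all } j\geq2 \mbox{ and } x\in B .
$$
We deduce that, for $x\in B$,
\begin{equation}\label{eq:two}
\rho^{k-1}\leq|f^{(k)}(x)|\rho^{k-1}\leq\lambda,\qquad |k!f_j(x)|\rho^{j-1}<\lambda\quad(j\geq2).
\end{equation}
The first part is the case $j=k$ of the preceding inequality, or the definition of $\lambda$ if $k=1$. The second part holds for $j\leq k$ because $j$ divides $k!$, and for $j>k$ by \eqref{eq:R}, $\rho\leq R$, and the first part.

Put $\sigma=(|y|\lambda)^{-1}\in q^\ZZ$. By \eqref{eq:two} and the choice of $\rho$ we have $\sigma\leq|k!|\rho$. In particular, $B$ is a disjoint union of balls of radius $\sigma$. For $x\in B$, $|h|\leq\sigma$ and $j\geq2$,
$$
|yf_j(x)h^j|\leq\lambda^{-1}|f_j(x)|\sigma^{j-1}\leq\lambda^{-1}|k!f_j(x)|\rho^{j-1}<1,
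$$
and hence
$$
\psi(yf(x+h))=\psi(yf(x))\,\psi(yf'(x)h).
$$
As $h$ runs over $|h|\leq\sigma$, the element $yf'(x)h$ runs over $\cO_K$, where $\psi$ is nontrivial. So the integral over each ball of radius $\sigma$ in $B$ is zero.

\smallskip
Thus at most $(k-1)/R$ balls of radius $\rho$ contribute to $I(y)$, each at most $\rho$ in absolute value. This proves \eqref{eq:main}.
\end{proof}

\subsection{Several variables}\label{sec:sev}

We turn to the applications given in \cite{Cluckers}. From now on, $k\geq1$ is fixed and the characteristic of $K$ is zero or larger than $k$. As in \cite[Chapter VIII]{Stein}, one passes to several variables by restricting to lines.

\begin{prop}\label{several}
Let $f\in K\lla x_1,\ldots,x_d\rra$ with $\|f-f(0)\|\leq N$. Suppose that for each $x\in\cO_K^d$ there is a multi-index $\alpha$ with $1\leq|\alpha|\leq k$ and $|\partial^\alpha f(x)|\geq1$. Then
$$
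\Big|\int_{\cO_K^d}\psi(yf(x))\,|dx|\Big|\leq C|y|^{-1/k}\quad\mbox{for all } y\in K^\times,
$$
where $C$ depends only on $K$, $k$ and $N$.
\end{prop}

\begin{proof}
We may assume $|y|\geq1$. Fix a nonzero $c\in\cO_K$ with $|c|N<|k!|$. It suffices to bound the mean of $\psi(yf)$ on each coset $B=b+c\cO_K^d$. Choose $\alpha$ for the point $b$, and write $\partial^\alpha=D_1\cdots D_\ell$ with $\ell=|\alpha|$ and each $D_i$ a first order partial derivative. The polarization identity
$$
\ell!\,D_1\cdots D_\ell=\sum_{J\subset\{1,\ldots,\ell\}}(-1)^{\ell-\#J}\Big(\sum_{i\in J}D_i\Big)^\ell
$$
yields $\xi\in\cO_K^d$ with $|(\xi\cdot\nabla)^\ell f(b)|\geq|k!|$. This inequality persists on $B$, since $(\xi\cdot\nabla)^\ell f$ has Gauss norm at most $N$ and so varies by at most $|c|N$ there. For $x\in B$, the series $F_x(t)=f(x+ct\xi)/(k!\,c^\ell)$ thus satisfies $|F_x^{(\ell)}|\geq1$ on $\cO_K$ and $\|F_x-F_x(0)\|\leq N/|k!\,c^\ell|$. By translation invariance,
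$$
\int_B\psi(yf(x))\,|dx|=\int_B\int_{\cO_K}\psi\big(k!\,c^\ell y\,F_x(t)\big)\,|dt|\,|dx| .
$$
Apply Proposition \ref{vdc} to the inner integral, and use $|y|^{-1/\ell}\leq|y|^{-1/k}$.
\end{proof}

\subsection{Manifolds of finite type and singular Fourier transforms}

Let $M\subset K^n$ be a $K$-analytic manifold of dimension $d\geq1$. Locally, some coordinate projection to $K^d$ is an isometry from $M$ onto an open set, with analytic inverse, and the induced measure on $M$ is the pull-back of Haar measure under these isometries. Let $S\subset M$ be compact and open, and let $\mu$ be the induced measure on $S$. Then $S$ is a finite disjoint union of sets $\phi(\cO_K^d)$, where $\phi\in K\lla x_1,\ldots,x_d\rra^n$ multiplies all distances by a constant $a>0$ and carries $a^d|dx|$ to the restriction of $\mu$. In particular, a ball of radius $\delta$ in $K^n$ has $\mu$-measure $O(\delta^d)$.

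We assume that $M$ has type at most $k$. This means that for each such chart $\phi$, each $x$, and each nonzero $v\in K^n$, one has $v\cdot\partial^\alpha\phi(x)\neq0$ for some $\alpha$ with $1\leq|\alpha|\leq k$. Put $\widehat\mu(y)=\int\psi(y\cdot\xi)\,d\mu(\xi)$.

\begin{theorem}[{\cite[Theorem 3.11]{Cluckers}}]\label{decay}
There is a constant $C$ such that $|\widehat\mu(y)|\leq C|y|^{-1/k}$ for all nonzero $y\in K^n$.
\end{theorem}

\begin{proof}
It suffices to treat one chart $\phi$. By compactness there is $\varepsilon\in K^\times$ such that $\max_{1\leq|\alpha|\leq k}|v\cdot\partial^\alpha\phi(x)|\geq|\varepsilon|$ whenever $|v|=1$ and $x\in\cO_K^d$. Write $y=zv$ with $z\in K$ and $|v|=1$. Apply Proposition \ref{several} to the phase $v\cdot\phi/\varepsilon$, whose Gauss norm is bounded independently of $v$, with parameter $\varepsilon z$.
\end{proof}

\section{Restriction of the Fourier transform}

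We keep $M$, $S$ and $\mu$ as above, and write $\widehat u(\xi)=\int_{K^n}\psi(x\cdot\xi)u(x)|dx|$. The restriction theorem is obtained in \cite{Cluckers} from the Hardy--Littlewood--Sobolev inequality. We use instead the standard argument of P.~Tomas \cite{Tomas}; see \cite{HW} for a version on general groups.

\begin{theorem}[{\cite[Theorem 4.2]{Cluckers}}]
For $1\leq s\leq 2nk/(2nk-1)$ there is a constant $A$ such that $\|\widehat u\|_{L^2(\mu)}\leq A\|u\|_{L^s(K^n)}$ for all locally constant, compactly supported functions $u$ on $K^n$.
\end{theorem}

\begin{proof}
If $d=n$, then $\mu$ is Haar measure on a compact set, and the Hausdorff--Young and H\"older inequalities suffice. If $d<n$, then some $v\neq0$ is orthogonal to all first derivatives of a chart at a given point, so $k\geq2$. The conjugate exponent of $s$ then satisfies $s'\geq2nk>2+2k(n-d)$.

With $L(x)=\widehat\mu(-x)$ one has $\|\widehat u\|^2_{L^2(\mu)}=\int(u*L)\,\bar u$, so it is enough to show that convolution with $L$ is bounded from $L^s$ to $L^{s'}$. Write $L=\sum_{j\geq0}L_j$, where $L_0$ is the restriction of $L$ to $|x|\leq1$ and $L_j$ its restriction to $|x|=q^j$ for $j\geq1$. Theorem \ref{decay} and the boundedness of $L$ give $\|L_j\|_\infty=O(q^{-j/k})$. The Fourier transform of $L_0+\cdots+L_j$ at $\eta$ equals $q^{jn}\mu(\{\xi:|\xi-\eta|<q^{-j}\})$, so $\|\widehat{L_j}\|_\infty=O(q^{j(n-d)})$. These two bounds control convolution with $L_j$ from $L^1$ to $L^\infty$ and from $L^2$ to $L^2$. By the Riesz--Thorin theorem, its norm from $L^s$ to $L^{s'}$ is
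$$
O\big(q^{j(\theta(n-d)-(1-\theta)/k)}\big),\qquad\theta=2/s'.
$$
This is summable in $j$, since $s'>2+2k(n-d)$.
\end{proof}

\end{document}
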